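\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}

\begin{document}

\title[Variations of K\"ahler-Einstein metrics by discs]{Subharmonicity of variations of K\"ahler-Einstein metrics by analytic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi proved that the K\"ahler-Einstein potentials of the slices of a strongly pseudoconvex domain form a strictly plurisubharmonic function on the total space. We give a short proof that is the same in every dimension. Plurisubharmonicity comes from a maximum principle over analytic discs, and strictness from dilating the slices. No boundary asymptotics, curvature identities or Bergman kernels are needed.
\end{abstract}

\maketitle

\section{Introduction}

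Write the points of $\CC^n\times\CC$, $n\ge1$, as $(z,s)$, and put $\pi(z,s)=s$. We consider a smooth domain $D\subset\CC^{n+1}$ whose nonempty slices $D_s=\{z:(z,s)\in D\}$ are bounded strongly pseudoconvex domains with smooth boundary.

By Cheng and Yau \cite{CY}, each slice carries exactly one complete K\"ahler-Einstein metric $h_{\alpha\bar\beta}(\cdot,s)$ of Ricci curvature $-(n+1)$. The function
\[
h(z,s)=\frac1{n+1}\log\det\big(h_{\alpha\bar\beta}(z,s)\big)
\]
restricts to a potential of this metric on each slice, and it is smooth on $D$ by the implicit function theorem \cite[Section 3]{Choi1}. Our aim is a new proof of the main theorem of \cite{Choi2}.

\begin{theorem}[Choi]\label{T:main}
If $D$ is strongly pseudoconvex, then $h$ is strictly plurisubharmonic on $D$.
\end{theorem}

Choi treated $n\ge3$ in \cite{Choi1} and added $n=2$ in \cite{Choi2}; for $n=1$ he refers to Maitani and Yamaguchi \cite{MaY}. His proof applies Yau's almost maximum principle to Schumacher's equation for the geodesic curvature \cite{Sch}. This requires control of the derivatives of $h$ at the boundary, which he obtains from Fefferman's approximate solutions, the Cheng-Yau asymptotics and Schauder estimates. Choi and Yoo \cite{ChoiYoo} carried this method over to K\"ahler manifolds.

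The metric also exists on every bounded pseudoconvex domain \cite{CY,MY}, so $h$ is defined for much more general families. We prove the following statement first, and deduce Theorem~\ref{T:main} from it.

\begin{theorem}\label{T:psh}
Let $D\subset\CC^{n+1}$ be any pseudoconvex open set with bounded slices. Then $h$ is plurisubharmonic on $D$.
\end{theorem}

This statement is not new either. It is a corollary in \cite{Choi2}, and Tsuji \cite{Tsuji} obtained it by writing the metric as a limit of iterated Bergman kernels and applying Berndtsson's theorem \cite{Ber}. Dang and T\^o \cite{DT} give a streamlined form of that argument, based on a uniform Bergman kernel expansion. For compact fibers, Li, P\u aun, Wang and Zhou \cite{LPWZ} recently avoided differentiation in the base by combining Perron envelopes with local Bergman kernels.

Our argument runs as follows. The defect of a holomorphic graph $z=f(s)$ over a disc is the value of $h$ at its center minus a boundary mean. We move $f$ along a holomorphic frame that is suitably normalized on the boundary circle. By the Monge-Amp\`ere equation, a positive defect then grows on average by a definite amount. But pseudoconvexity confines the discs to a compact set, so the defect is bounded. Hence it is never positive. The smoothness of $h$ in $s$ is used only at the very end, to state the conclusion in terms of the Levi form.

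Maximizing a defect is the idea of Korevaar's concavity maximum principle \cite{Kor}; see also \cite{ALL}. Disc functionals go back to Poletsky \cite{Pol}, and testing the Monge-Amp\`ere operator by linear ones to Gaveau \cite{Gav}. The frames come from the Wiener-Masani theorem \cite{WM}, whose role in complex interpolation and in the homogeneous Monge-Amp\`ere equation is known from \cite{CS,Don}. Second variations of disc functionals also appear in recent work on rational curves \cite{LSWZ}. We have not found the argument below in the literature.

Throughout, $\Delta$ is the unit disc, $\TT=\partial\Delta$, and $S$ is the unit sphere of $\CC^n$. The rotation invariant probability measures on $\TT$ and $S$ are $\mu$ and $\sigma$. For $U\subset\CC$ we put $D_U=D\cap\pi^{-1}(U)$.

\section{Preliminaries}

\subsection{K\"ahler-Einstein potentials}
For a bounded pseudoconvex domain $\Omega\subset\CC^n$, let $h_\Omega$ be the potential defined as above, so that $h(\cdot,s)=h_{D_s}$. On a disconnected set it is defined on each component separately. It is smooth and strictly plurisubharmonic, and
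\begin{equation}\label{E:MA}
\det\big((h_\Omega)_{\alpha\bar\beta}\big)=e^{(n+1)h_\Omega}.
\end{equation}
By uniqueness of the metric, a dilation $T(z)=z_1+\lambda(z-z_1)$ with $\lambda>0$ gives
\begin{equation}\label{E:dilation}
h_{T(\Omega)}\circ T=h_\Omega-\frac{2n}{n+1}\log\lambda.
\end{equation}
Call a domain \emph{regular} if it is bounded, smooth and strongly pseudoconvex. We need two classical facts about a single domain.

\begin{theorem}[Cheng-Yau \cite{CY}, Mok-Yau \cite{MY}]\label{T:CY}\hfill
\begin{itemize}
\item[(i)] If $\Omega$ is regular, then $h_\Omega(z)\to+\infty$ as $z\to\partial\Omega$.
\item[(ii)] For every bounded pseudoconvex $\Omega$, the value $h_\Omega(z)$ is the infimum of $h_{\Omega'}(z)$ over all regular $\Omega'$ with $z\in\Omega'\Subset\Omega$.
\end{itemize}
\end{theorem}

Both belong to the construction of the metric. On a regular domain with defining function $\varphi$, the potential is $-\log(-\varphi)$ plus a bounded function. On a general domain it is the decreasing limit of the potentials of a regular exhaustion.

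If $\Omega'\Subset D_{s_0}$, then $\Omega'\Subset D_s$ for all $s$ near $s_0$. So (ii) shows that $h$ is upper semicontinuous in the setting of Theorem~\ref{T:psh}.

\subsection{Means over ellipsoids}
The Monge-Amp\`ere equation improves the sub-mean value inequality.

\begin{lemma}\label{L:mean}
Let $B$ be an $n\times n$ matrix such that $z+Bw\in\Omega$ for $|w|\le1$. Then
\[
\int_S h_\Omega(z+Bw)\,d\sigma(w)\ge h_\Omega(z)+m,
\qquad m=\big(|\det B|^2e^{(n+1)h_\Omega(z)}\big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Put $k(w)=h_\Omega(z+Bw)$. By \eqref{E:MA} and the inequality of arithmetic and geometric means,
\[
\frac1n\sum_\alpha k_{\alpha\bar\alpha}\ge|\det B|^{2/n}e^{(n+1)k/n}.
\]
The right side is subharmonic and equals $m$ at $0$. Hence the Laplacian of $k-m|w|^2$ has nonnegative integral over each ball $|w|\le t$, $t\le1$. By the divergence theorem, the mean of $k-m|w|^2$ over $|w|=t$ is nondecreasing in $t$. Compare $t=0$ with $t=1$.
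\end{proof}

\subsection{Holomorphic frames}
Bounded holomorphic functions on $\Delta$ are identified with their radial limits, which exist almost everywhere on $\TT$. The next lemma is the bounded case of the Wiener-Masani theorem \cite{WM}. We include the classical shift argument (see \cite{Hel}).

\begin{lemma}\label{L:WM}
Let $A:\TT\to GL_n(\CC)$ be measurable, with $A$ and $A^{-1}$ essentially bounded. There is a bounded holomorphic matrix function $B$ on $\Delta$ such that $A^{-1}B$ is unitary almost everywhere on $\TT$ and
\[
\log|\det B(0)|=\int_\TT\log|\det A|\,d\mu.
\]
\end{lemma}

\begin{proof}
Give the Hardy space $H^2=H^2(\Delta,\CC^n)$ the equivalent Hilbert norm $(\int_\TT|A^{-1}f|^2d\mu)^{1/2}$. Multiplication by $s$ is an isometry whose range has codimension $n$. Let the columns $b_1,\dots,b_n$ of $B$ be an orthonormal basis of $(sH^2)^\perp$. The vectors $s^kb_j$, $k\ge0$, are orthonormal. They are complete, because a vector orthogonal to all of them lies in $\bigcap_ks^kH^2=\{0\}$.

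Orthonormality says that $(A^{-1}B)^*(A^{-1}B)$ has the same Fourier coefficients as the identity matrix. So $A^{-1}B$ is unitary almost everywhere, and $B$ is bounded. Completeness gives $BH^2=H^2$, so $B$ has an inverse with entries in $H^2$. This inverse is bounded on $\TT$, hence on $\Delta$. Thus $\log|\det B|$ is a bounded harmonic function with boundary values $\log|\det A|$.
\end{proof}

\section{Strict subharmonicity on strongly pseudoconvex domains}

Let $D$ be as in the first paragraph of the introduction. We prove a local statement that implies Theorem~\ref{T:main} and contains \cite[Theorem 3.1]{Choi2}. For the moment we assume Theorem~\ref{T:psh}, which is proved independently in Section~\ref{S:psh}.

\begin{theorem}\label{T:local}
Let $s_0\in\pi(D)$, and suppose that $\partial D$ is strongly pseudoconvex at each point of $\partial D_{s_0}\times\{s_0\}$. Then there are a disc $U$ centered at $s_0$ and a constant $\kappa>0$ such that $h-\kappa|s|^2$ is plurisubharmonic on $D_U$. In particular, $h$ is strictly plurisubharmonic on $D_U$.
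\end{theorem}

\subsection{Shrinking the base}
We may choose $U$ so that $D_{\overline U}$ is bounded and the part of $\partial D$ over $\overline U$ is compact and strongly pseudoconvex. This is immediate for a proper smooth family, and properness is automatic here, as we now check.

Apply Hopf's lemma on $D_{s_0}$ to local strictly plurisubharmonic defining functions of $D$. It shows that $\partial D$ is transversal to $\pi^{-1}(s_0)$ along $\partial D_{s_0}$. So $\overline{D_{s_0}}$ has a bounded neighborhood $V\subset\CC^n$ with
\[
\overline D\cap(\overline V\times\{s_0\})=\overline{D_{s_0}}\times\{s_0\}.
\]
For $s$ near $s_0$, the connected set $D_s$ meets $V$ and misses $\partial V$, so it lies in $V$. Consequently the points of $\partial D$ over a small $\overline U$ form a compact set close to $\partial D_{s_0}\times\{s_0\}$, and they are strongly pseudoconvex.

\subsection{Proof of Theorem \ref{T:local}}
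For $(z_1,s_1)\in D_U$ and $\eps>0$, consider the diffeomorphism
\[
\Phi(z,s)=\big(z_1+e^{\eps|s-s_1|^2}(z-z_1),\,s\big).
\]
As $\eps\to0$, it tends to the identity in $C^2$ on bounded sets, uniformly in $(z_1,s_1)$. Strong pseudoconvexity on a compact set survives small $C^2$ perturbations. We can therefore fix $\eps$, independent of $(z_1,s_1)$, so that $\Phi(\partial D)$ is strongly pseudoconvex over $\overline U$. The bounded open set
\[
\widetilde D=\Phi(D_U)=\Phi(D)\cap\pi^{-1}(U)
\]
is then locally pseudoconvex at each boundary point, hence pseudoconvex. By Theorem~\ref{T:psh}, its slicewise potential $\tilde h$ is plurisubharmonic. By \eqref{E:dilation},
\[
\tilde h\circ\Phi=h-\kappa|s-s_1|^2,\qquad \kappa=\frac{2n\eps}{n+1}.
\]

Let $v\in\CC^n$ and let $t>0$ be small. The map $\Phi$ fixes $(z_1,s_1)$. It sends the circle $(z_1+t\zeta v,s_1+t\zeta)$, $\zeta\in\TT$, to the circle $(z_1+t\zeta e^{\eps t^2}v,s_1+t\zeta)$, which bounds an affine disc in $\widetilde D$ with the same center. The sub-mean value inequality for $\tilde h$ on that disc reads
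\[
h(z_1,s_1)+\kappa t^2\le\int_\TT h(z_1+t\zeta v,s_1+t\zeta)\,d\mu(\zeta).
\]
Thus $h-\kappa|s|^2$ is subharmonic on each complex line not contained in a fiber of $\pi$. It is also plurisubharmonic on the slices and upper semicontinuous, so it is plurisubharmonic on $D_U$.

Finally, the Levi form of the smooth function $h$ at a vector $(v,\tau)$ is at least $\kappa|\tau|^2$. When $\tau=0$, it is the squared K\"ahler-Einstein length of $v$. Hence it is positive definite. \qed

\section{Proof of Theorem \ref{T:psh}}\label{S:psh}

Now let $D$ be any pseudoconvex open set with bounded slices. We know that $h$ is upper semicontinuous and that it is plurisubharmonic on the slices. A complex line not contained in a fiber of $\pi$ is a graph over the $s$-plane. After an affine change of $s$, it is therefore enough to prove
\begin{equation}\label{E:submean}
h(f_0(0),0)\le\int_\TT h(f_0(s),s)\,d\mu(s)
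\end{equation}
for every affine map $f_0:\CC\to\CC^n$ whose graph over $\overline\Delta$ lies in $D$.

\subsection{A barrier over the circle}
Fix $\eps>0$ and a continuous function $\chi$ on $\TT$ with $\chi(s)>h(f_0(s),s)$. By Theorem~\ref{T:CY}(ii), each $s\in\TT$ admits a regular $\Omega$ with $f_0(s)\in\Omega\Subset D_s$ and $h_\Omega(f_0(s))<\chi(s)$. These conditions persist for nearby $s$. So we can split $\TT$ into finitely many disjoint arcs $I_j$ and choose regular domains $\Omega_j$ such that $\overline{\Omega_j}\times\overline{I_j}\subset D$ and
\begin{equation}\label{E:arcs}
f_0(s)\in\Omega_j,\qquad h_{\Omega_j}(f_0(s))<\chi(s)\qquad(s\in I_j).
\end{equation}

We want a converse of Lemma~\ref{L:mean} for the functions $h_{\Omega_j}$. On compact sets, Taylor's formula provides one. Near $\partial\Omega_j$ we switch to an explicit function, and this is why no boundary estimates are needed.

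\begin{lemma}\label{L:barrier}
There is a Borel function $\psi:\CC^n\times\TT\to(-\infty,+\infty]$, bounded below, such that $E=\{\psi<\infty\}$ is relatively compact in $D$ and $\psi\le h_{\Omega_j}+\eps$ on $\Omega_j\times I_j$. Moreover, there are $r>0$ and a Borel map $A:E\to GL_n(\CC)$ such that, for all $x=(z,s)\in E$,
\begin{itemize}
\item[(a)] $\psi(z+A(x)w,s)\le\psi(x)+1$ for $|w|\le1$;
\item[(b)] $\int_S\psi(z+A(x)w,s)\,d\sigma(w)\le\psi(x)+r^2$;
\item[(c)] $|\det A(x)|^2\ge r^{2n}e^{-(n+1)\psi(x)}$.
\end{itemize}
Both $A$ and $A^{-1}$ are bounded on each set where $\psi$ is bounded.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on all the sets $\overline{\Omega_j}\times\overline{I_j}$, and extend it by zero. Let $\ell_x$ be its real differential in $z$ at $x=(z,s)$. For $\eta(x)>0$, $|w|\le1$ and small $a>0$, Taylor's formula gives
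\[
\frac{\eta(z+a\eta(x)w,s)}{\eta(x)}=1+a\ell_x(w)+O(a^2)
\]
uniformly in $x$ and $w$. Since $\ell_x$ is uniformly bounded, there is a constant $C\ge1$ such that, for all small $a$,
\begin{equation}\label{E:eta}
-2\log\eta(z+a\eta(x)w,s)\le-2\log\eta(x)-2a\ell_x(w)+Ca^2.
\end{equation}
Put $g=\log(C/\eta^2)\in[0,+\infty]$. Put $u_j=h_{\Omega_j}+\eps$ on $\Omega_j$ and $u_j=+\infty$ elsewhere, and define
\[
\psi(z,s)=\min\{u_j(z),g(z,s)\}\qquad(s\in I_j).
\]
This function has the properties in the first sentence of the lemma. Let $x=(z,s)\in E$ with $s\in I_j$. It suffices to check (a)--(c) for one of the two functions that attains the minimum at $x$, because $\psi$ lies below both.

\emph{Case 1: $g(x)<u_j(z)$.} Take $A(x)=re^{-g(x)/2}I$. This is $a\eta(x)I$ with $a=r/\sqrt C$. Since $\ell_x$ has mean zero on $S$, inequality \eqref{E:eta} gives (a) and (b) for small $r$. Also $|\det A(x)|^2=r^{2n}e^{-ng(x)}$, which gives (c) because $g\ge0$.

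\emph{Case 2: $u_j(z)\le g(x)$.} Then $z\in\Omega_j$, so $g(x)=\log C$. Thus $z$ lies in $K_j=\{u_j\le\log C\}$, a compact subset of $\Omega_j$ by Theorem~\ref{T:CY}(i). Let $L$ be the positive Hermitian matrix with $\langle Lv,v\rangle=\sum(u_j)_{\alpha\bar\beta}(z)v^\alpha\overline{v^\beta}$, and take $A(x)=re^{-\eps/2}L^{-1/2}$. Uniformly for $z\in K_j$ and $|w|\le1$, Taylor's formula gives $u_j(z+A(x)w)=u_j(z)+O(r)$ and
\[
\int_S u_j(z+A(x)w)\,d\sigma(w)=u_j(z)+e^{-\eps}r^2+O(r^3).
\]
So (a) and (b) hold for small $r$. By \eqref{E:MA},
\[
|\det A(x)|^2=r^{2n}e^{-n\eps}e^{-(n+1)h_{\Omega_j}(z)}\ge r^{2n}e^{-(n+1)u_j(z)},
\]
which is (c).

There are finitely many $j$, so one $r$ serves for all $x$. The last assertion follows from the two formulas for $A$ and the compactness of the sets $K_j$.
\end{proof}

\subsection{The maximum principle over discs}
Let $\mathcal F$ be the set of holomorphic maps $f:\Delta\to\CC^n$ whose graph is relatively compact in $D$ and for which $\psi(f(s),s)$ is essentially bounded on $\TT$. By \eqref{E:arcs}, it contains $f_0$. Define the \emph{defect}
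\[
d(f)=h(f(0),0)-\int_\TT\psi(f(s),s)\,d\mu(s),\qquad M=\sup_{f\in\mathcal F}d(f).
\]
We shall show that $M\le0$.

\smallskip
\emph{Step 1: $M$ is finite.} Let $\rho$ be a continuous plurisubharmonic exhaustion function of $D$. The set $K=\{\rho\le\sup_E\rho\}$ is compact. For $f\in\mathcal F$, the function $\rho(f(s),s)$ is bounded and subharmonic on $\Delta$, and its radial limits are at most $\sup_E\rho$ almost everywhere. Hence the graph of $f$ lies in $K$. Since $h$ is bounded above on $K$ and $\psi$ is bounded below, $M<\infty$.

\smallskip
\emph{Step 2: moving a disc.} Let $f\in\mathcal F$. Apply Lemma~\ref{L:WM} to $s\mapsto A(f(s),s)$, and with the resulting $B$ put
\[
f_w=f+Bw\qquad(|w|\le1).
\]
For almost every $s\in\TT$, the matrix $B(s)$ is $A(f(s),s)$ times a unitary matrix on the right. So (a) and (b) hold at $x=(f(s),s)$ with $B(s)$ in place of $A(x)$. In particular, $\psi(f_w(s),s)$ is essentially bounded for every $w$.

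The set of $w$ in the closed unit ball with $f_w\in\mathcal F$ contains $0$. It is relatively open because $B$ is bounded. It is closed because all graphs from $\mathcal F$ lie in $K$. Therefore $f_w\in\mathcal F$ for all $|w|\le1$.

\smallskip
\emph{Step 3: averaging.} On the boundary, (b) and Fubini's theorem give
\[
\int_S\int_\TT\psi(f_w(s),s)\,d\mu(s)\,d\sigma(w)\le\int_\TT\psi(f(s),s)\,d\mu(s)+r^2.
\]
At the center, Lemma~\ref{L:WM} and (c) give
\[
|\det B(0)|^2\ge r^{2n}\exp\Big(-(n+1)\int_\TT\psi(f(s),s)\,d\mu(s)\Big).
\]
Lemma~\ref{L:mean} on the slice $D_0$, which applies by Step 2, then yields
\[
\int_S h(f_w(0),0)\,d\sigma(w)\ge h(f(0),0)+r^2e^{(n+1)d(f)/n}.
\]
Subtracting the boundary inequality, we obtain
\[
M\ge\int_S d(f_w)\,d\sigma(w)\ge d(f)+r^2\big(e^{(n+1)d(f)/n}-1\big).
\]
The number $r$ does not depend on $f$. Letting $d(f)\to M$, we find $e^{(n+1)M/n}\le1$, that is, $M\le0$.

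\smallskip
In particular $d(f_0)\le0$. By \eqref{E:arcs},
\[
h(f_0(0),0)\le\int_\TT\psi(f_0(s),s)\,d\mu(s)\le\int_\TT\chi\,d\mu+\eps.
\]
Let $\eps\to0$, and let $\chi$ decrease to the upper semicontinuous function $h(f_0(s),s)$. This proves \eqref{E:submean} and Theorem~\ref{T:psh}, and with it Theorems~\ref{T:local} and~\ref{T:main}. \qed

\section{A remark on the geodesic curvature}

The geodesic curvature $h_{s\bar s}-h_{s\bar\beta}h^{\bar\beta\alpha}h_{\alpha\bar s}$ studied in \cite{Choi1,Choi2} is the minimum of the Levi form of $h$ over the vectors $(v,1)$. Theorem~\ref{T:local} says that it is at least $\kappa$ on $D_U$. The constant is $2n\eps/(n+1)$, where $\eps$ only has to be small enough for the dilated boundary to remain strongly pseudoconvex.

Choi's boundary analysis gives finer information, namely the rate at which this curvature blows up, and he also uses that analysis to study local triviality. The disc argument does not address these two points, and Theorem~\ref{T:main} does not need them.

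\end{document}
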